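\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bfe}{\mathbf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\iy}{\infty}

\begin{document}

\title[Decay rates in a competitive Chern-Simons model]
{Bubble towers and the range of decay rates of non-topological solutions to a competitive Chern-Simons model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radial non-topological solutions of the competitive Chern-Simons system of rank two, which contains the cases $A_2$, $B_2$ and $G_2$. Under restrictions on the parameters, Chen and Lin constructed solutions with one or two bubbles at infinity. We remove all the restrictions and find towers with an explicit number of bubbles, which can be arbitrarily large. We then prove that, for every coupling matrix, all pairs of decay rates $\alpha_1,\alpha_2>1$ are attained outside a bounded set and two exponentially thin regions along the lines $\alpha_k=1$. This disproves the conjecture that the half-strip of Choe, Kim and Lin is the optimal range for $SU(3)$. For $A_2$ and $B_2$ we determine the sharp exponents of the two thin regions.
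\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the competitive Chern-Simons system
\begin{equation}\label{system}
\Delta u+K\big(e^u(\one-Ke^u)\big)=4\pi N\delta_0\quad\text{in }\R^2,\qquad
K=\begin{pmatrix}1+a_1&-a_1\\-a_2&1+a_2\end{pmatrix}.
\end{equation}
Here $u=(u_1,u_2)$, $\one=(1,1)$, $a_1,a_2>0$, and $N=(N_1,N_2)$ is a pair of non-negative integers. Products, exponentials and inequalities of vectors are understood componentwise. Any coupling matrix with positive diagonal, negative off-diagonal entries and positive determinant is brought to this form by adding constants to $u_1,u_2$; see \cite{HL,CL2}. The Cartan matrices of $A_2$ (that is, $SU(3)$), $B_2$ and $G_2$ give $(a_1,a_2)=(1,1)$, $(2,3)$ and $(5,9)$.

System \eqref{system} describes self-dual vortices, all placed at the origin, in the relativistic non-Abelian models of Kao and Lee \cite{KL} and Dunne \cite{D}. A solution is \emph{topological} if $u\to0$ at infinity, \emph{non-topological} if both components tend to $-\iy$, and of \emph{mixed type} if one component tends to $-\iy$ and the other has a finite limit. Topological solutions were obtained by Yang \cite{Y}. The first non-topological ones were obtained by Ao, Lin and Wei \cite{ALW1,ALW2} as perturbations of solutions of the Toda system.

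A radial non-topological solution satisfies
\begin{equation}\label{decay}
u_k(x)=-2(1+\beta_k)\ln|x|+O(1)\quad\text{as }|x|\to\iy,\quad k=1,2,
\end{equation}
for some $\beta=(\beta_1,\beta_2)>0$; in the notation of \cite{CL2}, $\alpha_k=1+\beta_k$. We denote by $\cR\subset(0,\iy)^2$ the set of all $\beta$ that occur. Our purpose is to describe $\cR$ and the bubbling of these solutions.

\subsection{Main results}
Throughout the paper
\begin{gather*}
A=(1+a_1)(1+a_2),\quad B=a_1a_2,\quad d=A-B=1+a_1+a_2,\quad n=N+\one,\\
c_1=\frac{a_2}{1+a_1},\quad c_2=\frac{a_1}{1+a_2},\quad
\theta=\arccos\sqrt{c_1c_2}=\arccos\sqrt{B/A}\in\Big(0,\frac\pi2\Big).
\end{gather*}
Vectors such as $n$ and $\beta$ are measured in the norm $|\cdot|$ of the inner product defined by
\begin{equation}\label{inner}
\langle x,Ky\rangle=a_2x_1y_1+a_1x_2y_2 .
\end{equation}
Then $\frac d2|x|^2$ is the quadratic form $J(x)$ of \cite{HL,CL2}, and the coordinate vectors $\bfe_1,\bfe_2$ make the angle $\theta$. For $x\ge0$, $x\neq0$, let $\phi(x)\in[0,\theta]$ be the angle between $x$ and $\bfe_1$.

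By Chan, Fu and Lin \cite{CFL}, the problem
\[
\Delta U+(1+a_1)e^U-(1+a_1)^2e^{2U}=4\pi N_1\delta_0,\qquad U=-2\ga\ln r+O(1)\ \text{ as }r\to\iy,
\]
has exactly one radial solution for each $\ga>N_1+2$, and these are all the radial non-topological solutions of the equation. Let $k_i=1$ for even $i$ and $k_i=2$ for odd $i$, and define
\begin{equation}\label{rec}
D_0=\ga-1,\qquad D_1=N_2+1+c_1(\ga+N_1),\qquad D_{i+1}=2c_{k_i}D_i-D_{i-1}.
\end{equation}
Let $m\ge1$ be the first index with $D_{m+1}\le0$; it exists by \eqref{sine} below. Define $\beta^\ga\ge0$ by $\beta^\ga_{k_m}=D_m$ and $\beta^\ga_{k_{m+1}}=-D_{m+1}$.

\begin{theorem}\label{th1}
Let $a_1,a_2>0$, $N_1,N_2\geq0$ and $\ga>N_1+2$ be arbitrary. For small $\e>0$, the radial solution $u_\e$ of \eqref{system} with
\[
u_{1,\e}=U+o(1),\qquad u_{2,\e}=2N_2\ln r+\ln\e+o(1)\qquad\text{as }r\to0
\]
is entire and non-topological. The following hold as $\e\to0$.
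\begin{itemize}
\item[$(i)$] $u_{1,\e}-U\to0$ in $C^2_{loc}(\R^2)$ and $\sup_{\R^2}u_{2,\e}\to-\iy$.
\item[$(ii)$] There are radii $R_i=R_{i,\e}$, $1\le i\le m$, such that
\[
\frac{\ln R_i}{\ln(1/\e)}\to\sum_{l=1}^i\frac{D_0}{2D_{l-1}D_l},\qquad
R_i^2e^{u_\e(R_ir)}\to\frac{8D_i^2r^{2D_i-2}}{(1+a_{k_i})(1+r^{2D_i})^2}\,\bfe_{k_i}
\]
in $C^2_{loc}((0,\iy))$. There is no other mass:
\[
\int_0^\iy re^{u_\e}dr\to\Big(\int_0^\iy re^Udr\Big)\bfe_1+\sum_{i=1}^m\frac{4D_i}{1+a_{k_i}}\bfe_{k_i}.
\]
\item[$(iii)$] The vector $\beta$ in \eqref{decay} tends to $\beta^\ga$.
\end{itemize}
\end{theorem}

We shall see that $\la=|\beta^\ga|$ increases from $|n|$ to $\iy$ with $\ga$. Write $\beta^\ga=\Gamma_1(\la)$, and let $\Gamma_2(\la)$ be the curve obtained by interchanging the indices $1$ and $2$. With
\[
\psi_k=\arccos\frac{\langle n,\bfe_{3-k}\rangle}{\la|\bfe_{3-k}|}\in\Big(0,\frac\pi2\Big),\qquad \Lambda(t)=\operatorname{dist}(t,2\theta\mathbb Z),
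\]
these two broken lines are given by
\begin{equation}\label{polar}
\phi(\Gamma_1(\la))=\theta-\Lambda(\pi-\psi_1),\qquad \phi(\Gamma_2(\la))=\Lambda(\pi-\psi_2).
\end{equation}

\begin{theorem}\label{th2}
Let $a_1,a_2>0$, $N_1,N_2\ge0$, $\beta\ge0$ and $\la=|\beta|>|n|$.
\begin{itemize}
\item[$(i)$] If $\phi(\beta)$ lies strictly between the two angles in \eqref{polar}, then $\beta\in\cR$. These angles are different for all but finitely many $\la$.
\item[$(ii)$] If $\beta\ne\Gamma_1(\la),\Gamma_2(\la)$, then every sequence of radial non-topological solutions whose decay vectors tend to $\beta$ has a subsequence converging locally to a solution which satisfies \eqref{decay}.
\end{itemize}
\end{theorem}

Our last theorem shows that $\cR$ is far larger than the region between the two curves. Put
\[
\kappa_1=c_1\ln\frac d{a_2},\qquad \kappa_2=c_2\ln\frac d{a_1}.
\]

\begin{theorem}\label{th3}
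Let $a_1,a_2>0$, $N_1,N_2\ge0$ and $\e\in(0,1)$. There are constants $C,C_\e>0$ with the following properties.
\begin{itemize}
\item[$(i)$] $\cR$ contains every $\beta$ such that $|\beta|\ge C_\e$ and
\[
\beta_2\ge e^{-(1-\e)\kappa_1\beta_1},\qquad \beta_1\ge e^{-(1-\e)\kappa_2\beta_2}.
\]
In particular, $(0,\iy)^2\setminus\cR$ has finite area.
\item[$(ii)$] Every $\beta\in\cR$ with $|\beta|\ge C$ satisfies $\min\{\beta_1,\beta_2\}\ge e^{-C|\beta|}$.
\item[$(iii)$] Suppose that $A\ge2B$ and $|a_1-a_2|\le1$, as is the case for $A_2$ and $B_2$. Then the exponents in $(i)$ are sharp: every $\beta\in\cR$ with $|\beta|\ge C_\e$ satisfies
\[
\beta_2\ge e^{-(1+\e)\kappa_1\beta_1},\qquad \beta_1\ge e^{-(1+\e)\kappa_2\beta_2}.
\]
\end{itemize}
\end{theorem}

For example, in the $SU(3)$ case the threshold for existence as $\alpha_1\to\iy$ is $\alpha_2-1=3^{-(1/2+o(1))\alpha_1}$, whatever $N_1$ and $N_2$ are.

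\subsection{Motivations and remarks}
We recall what was known about $\cR$. The basic necessary condition is due to Huang and Lin.

\medskip
\noindent{\bf Theorem A.} \cite{HL} {\it Every radial non-topological solution of \eqref{system} satisfies \eqref{decay} with $\beta>0$ and $|\beta|>|n|$.}
\medskip

A sufficient condition was found by Choe, Kim and Lin for $SU(3)$ and extended by Chen and Lin. Let $S$ be the set of $\beta>0$ with $|\beta|>|n|$ which satisfy
\begin{equation}\label{S}
(1-2c_1c_2)\beta_2-c_1\beta_1<n_2+c_1n_1<(1-2c_1c_2)\beta_2+c_1(3-4c_1c_2)\beta_1
\end{equation}
and the same inequalities with the indices interchanged. This is the set $S\cap\Omega$ of \cite{CL2}, written in terms of $\beta$.

\medskip
\noindent{\bf Theorem B.} \cite{CKL1,CL1} {\it $S$ is non-empty if and only if $A>(6-2\sqrt5)B$, and in that case $S\subset\cR$.}
\medskip

For $SU(3)$, $S$ is contained in the strip $-2n_1-n_2<\beta_2-\beta_1<n_1+2n_2$, and bubbling solutions exist along its boundary \cite{CKL1,CKL2}. Chen and Lin \cite[Section 1.2]{CL2} conjectured that $S$ is the optimal range in this case, and the question is raised again by Kuo, Lee and Lin \cite{KuLL}. The case $G_2$, where $S$ is empty, is left open in \cite{CL2}.

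\begin{remark}
The main theorem of \cite{CL2}, which extends \cite{CKL2}, covers the cases $m=2$, $D_3<0$ and $m=1$, $D_2=0$ of Theorem \ref{th1}. The type I solutions of \cite{CL1} have $m=1$, $D_2<0$. All these cases require $3A>4B$. For $G_2$ we have $3\le m\le5$, and $m\to\iy$ as $B/A\to1$. Even for $B_2$, the range $N_1+2<\ga<N_1+N_2+3$ gives new solutions, with $m=3$.
\end{remark}

\begin{remark}
By \eqref{trig} below, \eqref{S} is equivalent to $|\pi-2\theta-\psi_1|<\theta-\phi(\beta)$, which implies $\phi(\beta)<\phi(\Gamma_1(|\beta|))$. Hence Theorem \ref{th2} contains Theorem B. For $B_2$ it adds the quadrilateral
\[
\beta_1<n_1+n_2<\beta_1+\beta_2,\qquad \beta_2<2n_1+n_2<2\beta_1+\beta_2 .
\]
For $G_2$ it gives, among others, all $\beta$ with $\beta_1>2n_1+n_2$ and $\beta_2>3n_1+2n_2$.
\end{remark}

\begin{remark}
Theorem \ref{th3} disproves the $SU(3)$ conjecture for every $(N_1,N_2)$. The solutions responsible have three phases: $e^u$ is close to $(1,1)$ on a large disc of radius $r_0$, to $(\frac12,0)$ on an annulus $r_0<r<r_1$, and to $(0,0)$ outside. Their decay is $\beta\approx(\frac{r_1}2,\frac{3r_0-r_1}4)$, where $1\le r_1/r_0\le3$. We do not determine $\cR$ exactly in bounded regions, nor the best exponents when the hypothesis of $(iii)$ fails, as it does for $G_2$.
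\end{remark}

\begin{remark}
Several ingredients come from earlier work. The shooting data in Theorem \ref{th1} are those of \cite{CKL2,CL2}. The Pohozaev identity and the bound $u\le0$ are in \cite{HL}, and the invariance of $J$ under two reflections is used in \cite{CL2}. For Liouville and Toda systems, related mass formulas and bubble towers appear in \cite{PT,LWYZ,BP}; those of Battaglia and Pistoia \cite{BP} involve Chebyshev polynomials, as \eqref{rec} does. Replacing exponential potentials by the walls of a billiard is a familiar idea in physics \cite{DHN}, and so is the description of a vortex with large flux by a circular domain wall \cite{KLL,BG}. The middle phase above is suggested by the mixed type solutions of \cite{CKL3}, although we do not use them.
\end{remark}

Section 2 contains estimates for the initial value problem. Theorems \ref{th1} and \ref{th2} are proved in Section 3, Theorem \ref{th3}$(i)$ in Section 4, and the rest of Theorem \ref{th3} in Section 5.

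\section{The initial value problem}

From now on $N_1,N_2\ge0$ may be real. The constants in this section are uniform for $(a_1,a_2,N)$ in compact sets. Every statement has a mirror image with the indices interchanged, which we use freely.

Note that $K\one=\one$, that $K^{-1}$ has positive entries, and that $K\bfe_1$ is orthogonal to $\bfe_2$. A computation gives
\begin{equation}\label{norm}
|x|^2=c_1x_1^2+\frac{c_2}{\sin^2\theta}(x_2+c_1x_1)^2,\qquad x_2+c_1x_1=(1+c_1)(K^{-1}x)_2,
\end{equation}
and, for $x\ge0$,
\begin{equation}\label{trig}
\sqrt{c_1}\,x_1=|x|\sin(\theta-\phi(x)),\qquad \sqrt{c_2}\,x_2=|x|\sin\phi(x).
\end{equation}

Write $h=\one-Ke^u$. For $\xi\in[0,\iy)^2$ we consider the radial solution given by
\[
e^{u_k}=\xi_kr^{2N_k}e^{\tilde u_k},\qquad \tilde u(r)=-\int_0^rt\ln\frac rt\;K(e^uh)\,dt .
\]
If $\xi_k=0$, then $e^{u_k}\equiv0$ and $u_k'$ stands for $2N_k/r+\tilde u_k'$. By the contraction principle, $\tilde u$ exists and is unique on a maximal interval. On compact subintervals it depends continuously, in $C^1$, on $\xi$ and on the parameters. Put
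\[
s=\ln\frac{r^2}4,\qquad w=u+s\one,\qquad p=\one+\frac r2u',\qquad g=e^wh,
\]
and let a dot denote $d/ds$. Then $r\,dr=2e^sds$ and
\begin{equation}\label{ode}
\dot w=p,\qquad \dot p=-Kg,\qquad p(-\iy)=n .
\end{equation}
Define
\begin{equation}\label{E}
E=|p|^2+e^s\big(|\one|^2-|h|^2\big)=|p|^2+2(a_2e^{w_1}+a_1e^{w_2})-e^{-s}|Ke^w|^2 .
\end{equation}
Using \eqref{inner} we obtain the Pohozaev identity
\begin{equation}\label{poh}
\dot E=e^{-s}|Ke^w|^2=e^s|Ke^u|^2,\qquad E(-\iy)=|n|^2 .
\end{equation}
Taking the supremum over the maximal interval, we set
\[
\la=\la(\xi)=(\sup E)^{1/2}\in[|n|,\iy],\qquad \cN=\{\xi>0:\la(\xi)<\iy\}.
\]
Clearly $\la(\xi)=|n|$ if and only if $\xi=0$.

\begin{lemma}\label{apriori}
If $\la=\la(\xi)<\iy$, then the solution is entire, $|\xi|\le C$, and
\begin{equation}\label{bound}
e^{u_k}\le\min\{1,C\la^2r^{-2}\},\qquad |p|\le C\la .
\end{equation}
There is $C_0$ such that, for $r\ge C_0\la$,
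\begin{equation}\label{outer}
\frac12\le h_k\le2,\qquad \int_s^\iy e^{w_k}\le C\la,\qquad 0\le\la^2-E\le C\la^3r^{-2}.
\end{equation}
Moreover $e^w\to0$ as $s\to\iy$, and $p(\iy)$ exists and has norm $\la$.
\end{lemma}

\begin{proof}
Let $H=\dot E$. Then $|\dot H|\le C(1+|p|)H$ and, by \eqref{E},
\begin{equation}\label{pH}
|p|^2+2(a_2e^{w_1}+a_1e^{w_2})\le\la^2+H .
\end{equation}
Hence $|\frac{d}{ds}\sqrt{\la^2+H}|\le CH$. Since $H$ is integrable, it is bounded, and so are $p$ and $e^w$. Thus the solution is entire and $e^u\to0$ at infinity.

Suppose that $\max\{u_1,u_2\}$ has a positive maximum, attained by $u_1$, say. At that point $x=e^{u_1}>1$ and $y=e^{u_2}\le x$, so
\[
\Delta u_1=x\big(x-1+a_1(x-y)\big)+a_1(x-y)\big((1+a_1)x+(1+a_2)y-1\big)>0,
\]
which is impossible. So $e^u\le\one$. This bounds $\tilde u(1)$, and hence $\xi$.

When $(1+a_1)e^{u_1}+(1+a_2)e^{u_2}\le1$ we have $h\ge0$, and therefore
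\[
\la^2\ge e^s\langle\one+h,Ke^u\rangle\ge\frac{r^2}4(a_2e^{u_1}+a_1e^{u_2}).
\]
It follows that $(1+a_1)e^{u_1}+(1+a_2)e^{u_2}\neq1$ for $r\ge C\la$. This sum tends to $0$, so it is less than $1$ for all such $r$, and the first estimate in \eqref{bound} follows. It gives $H\le C\la^2$, and \eqref{pH} gives the second.

The bounds on $h_k$ follow from \eqref{bound}. For $r\ge C_0\la$ the function $K^{-1}p$, which is $O(\la)$, has derivative $-g\le-\frac12e^w$. This gives the integral bound and the existence of $p(\iy)$. The last estimate in \eqref{outer} follows from $H\le C|e^u||e^w|$. Finally, $e^w$ is integrable and has bounded derivative, so $e^w\to0$ and $|p(\iy)|=\la$.
\end{proof}

For $\xi\in\cN$ we put $\beta=\beta(\xi)=-p(\iy)$. Then $\beta\ge0$ and $|\beta|=\la$.

\begin{lemma}\label{tail}
Let $\xi\in\cN$, and let $s_*$ correspond to a radius $r_*\ge C_0\la$.
\begin{itemize}
\item[$(i)$] For all $s\ge s_*$,
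\[
|p(s)-p(s_*)|\le C\big|\la^2-|p(s_*)|^2\big|^{1/2}+C\max\{p_1(s_*),p_2(s_*),0\}.
\]
\item[$(ii)$] If $\delta:=\int_{s_*}^\iy(1+s-s_*)e^{w_1}ds\le1$, then there is a number $\hat p$ such that
\[
|\hat p-p_2(s_*)|\le C\delta,\qquad C^{-1}\beta_2^2\le\hat p^2+e^{w_2(s_*)}\le C\beta_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $I=\int_{s_*}^\iy g$. As $g\geq0$, we have $|p(s)-p(s_*)|\le C|I|$. Since $p(s_*)-KI$ has norm $\la$,
\[
|KI|^2=\la^2-|p(s_*)|^2+2a_2p_1(s_*)I_1+2a_1p_2(s_*)I_2,
\]
and the estimate follows.

$(ii)$ Put $\omega(s)=w_2(s)-a_2\int_s^\iy(t-s)g_1\,dt$ and $\hat p=\dot\omega(s_*)$. On $[s_*,\iy)$ we have $|\omega-w_2|+|\dot\omega-p_2|\le C\delta$ and
\[
\ddot\omega=-(1+a_2)g_2=-fe^\omega,\qquad C^{-1}\le f\le C .
\]
So the increments of $\dot\omega^2$ and of $-e^\omega$ are comparable on every interval where $\omega$ is monotone. Also $e^\omega\to0$ and $\dot\omega\to-\beta_2$. If $\hat p\le0$, then $\beta_2^2-\hat p^2$ is comparable to $e^{\omega(s_*)}$. If $\hat p>0$, then both $\hat p^2+e^{\omega(s_*)}$ and $\beta_2^2$ are comparable to $\max e^\omega$.
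\end{proof}

One component of $\beta(\xi)$ is positive, and then so is the other by $(ii)$. Hence $g$ decays exponentially in $s$, and \eqref{decay} holds. Conversely, \eqref{decay} and \eqref{poh} imply $\la<\iy$. Thus $\cR=\beta(\cN)$.

\begin{lemma}\label{cont}
The function $\la:[0,\iy)^2\to[|n|,\iy]$ is continuous, $\cN$ is open, and $\beta$ is continuous on $\cN$. All this holds jointly in $\xi$ and $(a_1,a_2,N)$.
\end{lemma}

\begin{proof}
Lower semicontinuity of $\la$ follows from continuous dependence. Let $\la_0=\la(\xi^0)<\iy$ and $\e\in(0,1)$, and choose $Q$ with $2Q\min\{a_1,a_2\}>\la_0^2+3$. Fix a large $s_0$. For data and parameters close to the given ones, $E(s_0)<\la_0^2+\e$ and $e^{w(s_0)}<Q\one$. As long as $e^w\le Q\one$ on $[s_0,s]$, \eqref{poh} and \eqref{E} give
\[
E(s)\le\la_0^2+\e+CQ^2e^{-s_0}\le\la_0^2+2\e,\qquad |p|^2+2(a_2e^{w_1}+a_1e^{w_2})\le\la_0^2+3\e .
\]
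So $e^{w_k}$ never reaches $Q$, and $\la^2\le\la_0^2+2\e$. This proves upper semicontinuity.

If $\xi^0\in\cN$, choose $s_*$ so large that $p(s_*)<0$ and $\la^2-|p(s_*)|^2$ is small. Both properties persist for nearby data, so $\beta+p(s_*)$ is uniformly small by Lemma \ref{tail}$(i)$. Hence $\beta$ is continuous.
\end{proof}

Although \eqref{system} is not a cooperative system, the following combination of $u'$ and $h$ solves one. This is the key to Theorem \ref{th3}.

\begin{lemma}\label{Y}
For $\xi\in\cN$, the function $Y=\one+ru'+rh$ satisfies
\begin{equation}\label{Yeq}
Y'=\one-K(e^uY),\qquad Y(0)=\one+2N,\qquad Y>0 .
\end{equation}
Consequently,
\begin{equation}\label{back}
re^{u_k(r)}\le Re^{u_k(R)+CR}\qquad\text{for }0<r\le R .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
Y'=-rK(e^uh)+h-rK(e^uu')=h-K\big(e^u(Y-\one)\big)=\one-K(e^uY).
\]
At a first zero of a component, say of $Y_1$, we would have $Y_1'=1+a_1e^{u_2}Y_2>0$, which is impossible. So $Y>0$, that is, $(u_k+\ln r)'>-h_k\ge-C$.
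\end{proof}

We shall also use the Leray-Schauder \emph{continuation principle} \cite{LS}. Let $O\subset\R^l\times[0,1]$ be relatively open, and let $F:O\to\R^l$ be continuous with compact zero set. Then the Brouwer degree of $F(\cdot,t)$ on the slice $O_t$ is independent of $t$. If it is not zero, the zero set has a connected subset which meets every slice.

\section{Bubble towers via the shooting method}

Let $\sigma_kx=x-\frac{2x_k}{1+a_k}K\bfe_k$ be the orthogonal reflection in the line $\{x_k=0\}$. For $\la>|n|$, let $v^0=v^0(\la)$ be the point of $n+\R K\bfe_1$ with norm $\la$ and negative first coordinate. Put $v^i=\sigma_{k_i}v^{i-1}$. Writing $v^0_1=1-\ga$, we get from \eqref{norm}
\begin{equation}\label{lagamma}
\la^2=|n|^2+c_1\big((\ga-1)^2-n_1^2\big),
\end{equation}
so that $\la>|n|$ corresponds to $\ga>N_1+2$. By induction $v^i_{k_i}=-D_i$ and $v^i_{k_{i+1}}=D_{i+1}$. In particular $\Gamma_1(\la)=-v^m$. Moreover
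\begin{equation}\label{sine}
\sqrt{c_{k_i}}\,D_i=\la\sin(\psi_1+i\theta),\qquad m=\Big\lceil\frac{\pi-\psi_1}\theta\Big\rceil-1 .
\end{equation}
Indeed, the first formula holds for $i=0,1$ by \eqref{norm}, and both sides satisfy $x_{i+1}=2x_i\cos\theta-x_{i-1}$. Now \eqref{polar} follows from \eqref{trig} and \eqref{sine}.

The next lemma says that $w$ moves like a billiard ball in the quadrant $\{w\le0\}$. We allow $\la\to\iy$, for use in Section 5. In the sequel the index $j$ of a sequence is often omitted, and constants may depend on the sequence but not on $j$.

\begin{lemma}\label{billiard}
Let $\xi^j\in\cN$ satisfy
\[
\la\to\la_\iy\in(|n|,\iy],\qquad L:=-u_2(2\la)/\la\to\iy .
\]
Let $\bar D_i=\lim D_i(\la)/\la$, let $\bar m$ be the first index with $\bar D_{\bar m+1}\le0$, and put
\[
\tau_i=\sum_{l=1}^i\frac{\bar D_0}{\bar D_{l-1}\bar D_l}\quad(0\le i\le\bar m),\qquad\tau_{\bar m+1}=\iy .
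\]
In the variable $\tau\ge0$ given by $s=2\ln\la+L\tau$, the following hold.
\begin{itemize}
\item[$(i)$] $w/(\la L)$ converges locally uniformly to a function $z\le0$, and $z_k$ vanishes exactly at the points $\tau_i$, $i\le\bar m$, with $k_i=k$. For each $\tau\in(\tau_i,\tau_{i+1})$ we have $p=v^i(\la)+o(1)$.
\item[$(ii)$] If $\la_\iy<\iy$, then $\beta\to\Gamma_1(\la_\iy)$.
\item[$(iii)$] If $\la_\iy=\iy$, then $\liminf\min\{\beta_1,\beta_2\}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. We proceed in three steps.

{\it Step 1.} We construct $z$. The functions $z^j=w/(\la L)$ have bounded derivatives $p/\la$, and $z^j\le o(1)$, by \eqref{bound}. Clearly $z^j_2(0)\to-1$. By \eqref{poh},
\[
\int_0^\iy r|Ke^u|^2dr=2(\la^2-|n|^2)\ge c\la^2 .
\]
In view of \eqref{bound}, some $u_k$ is therefore at least $-C$ at a point of $[\la/C,C\la]$. The oscillation of $u$ on this interval is $O(\la)$, so $k=1$ and $z_1^j(0)\to0$. Hence $z^j\to z$, where $z$ is Lipschitz, $z\le0$ and $z(0)=(0,-1)$.

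On a compact interval where $z_k<0$ we have $e^{w_k}\le e^{-c\la L}$, so $(K^{-1}p)_k$ varies by $o(1)$, by \eqref{ode}. By \eqref{back}, $\int_0^{2\la}re^{u_2}dr\le C\la^2e^{-\la(L-C)}\to0$. Thus
\begin{equation}\label{start}
(K^{-1}p)_2=(K^{-1}n)_2+o(1)=(K^{-1}v^0)_2+o(1)\quad\text{at }\tau=0 .
\end{equation}
On compact subsets of $\{\tau>0\}$, \eqref{outer} shows that both components of $K^{-1}p$ decrease and that
\begin{equation}\label{speed}
|p|^2=\la^2+o(\la)+O(|e^w|),\qquad \int|e^w|\,d\tau\le C\la/L .
\end{equation}
By Helly's theorem $p/\la\to z'$ almost everywhere. So $K^{-1}z'$ is non-increasing and $|z'|=1$ almost everywhere.

{\it Step 2.} We prove $(i)$. Where $z<0$, the velocity $z'$ is locally constant. Near a point where $z_k=0>z_{3-k}$, the function $(K^{-1}z')_{3-k}$ is constant. Hence $z_k'$ is non-increasing there, and $|z_k'|$ is constant by \eqref{norm}. Since $z_k\le0$, we must have $z_k'=-|z_k'|$ to the right of that point.

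By \eqref{start}, $z$ thus leaves $(0,-1)$ with velocity $\bar v^0$, where $\bar v^i=\lim v^i/\la$. It reaches $\{z_2=0\}$ at $\tau_1=1/\bar D_1$, away from the origin, and leaves with velocity $\bar v^1$. This continues as long as $\bar D_{i+1}>0$. Between two consecutive zeros the component $z_{k_i}$ has slopes $-\bar D_i$ and $\bar D_{i+2}$, so the reflection times satisfy
\[
\bar D_i(\tau_{i+1}-\tau_i)=\bar D_{i+2}(\tau_{i+2}-\tau_{i+1}).
\]
This gives the stated values. After $\tau_{\bar m}$ we have $z'=\bar v^{\bar m}\le0$ and $z<0$.

Let $\tau\in(\tau_i,\tau_{i+1})$ and $k=k_i$. By Step 1 and induction, starting from \eqref{start}, $(K^{-1}p)_{3-k}=(K^{-1}v^i)_{3-k}+o(1)$ at $\tau$. Then \eqref{speed} and \eqref{norm} give $p_k^2=D_i^2+o(\la)$. Since $p_k<0$ and $D_i\ge c\la$, we get $p_k=-D_i+o(1)$. So $p=v^i+o(1)$.

{\it Step 3.} Let $s_*$ correspond to a fixed $\tau>\tau_{\bar m}$. By Lemma \ref{tail}$(i)$, $p/\la\to\bar v^{\bar m}$ uniformly on $[s_*,\iy)$. This proves $(ii)$, and also $(iii)$ when $\bar D_{\bar m+1}<0$.

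Suppose that $\la_\iy=\iy$ and $\bar D_{\bar m+1}=0$, and let $k=k_{\bar m+1}$. Then $\beta_{3-k}\to\iy$. As $\psi_1\to\pi/2$, \eqref{sine} gives $(\bar m+1)\theta=\pi/2$. So $D_{\bar m+1}=c_k^{-1/2}\la\cos\psi_1$ is a positive constant independent of $\la$. We have $p_k(s_*)=D_{\bar m+1}+o(1)$ and $\int_{s_*}^\iy(1+s-s_*)e^{w_{3-k}}\to0$. Lemma \ref{tail}$(ii)$ now yields $\beta_k\ge c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\xi_1=\lim_{r\to0}r^{-2N_1}e^U$. For the data $(\xi_1,0)$ we have $u_1=U$ and $p\in n+\R K\bfe_1$, so $\la(\xi_1,0)$ is finite and given by \eqref{lagamma}. By Lemma \ref{cont}, $(\xi_1,\e)\in\cN$ for small $\e$. Continuous dependence, the equation and \eqref{bound} give $(i)$. Lemma \ref{billiard} applies with $\la L=\ln(1/\e)+O(1)$ and $\bar m=m$, and it gives $(iii)$.

Let $1\le i\le m$ and $k=k_i$. Let $s_i$ be a maximum point of $w_k$ in a small fixed $\tau$-neighborhood of $\tau_i$, and put $R_i=2e^{s_i/2}$. Then $s_i/L\to\tau_i$, which is the first claim in $(ii)$. At $s_i$ we have
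\[
p_k=0,\quad (K^{-1}p)_{3-k}=(K^{-1}v^i)_{3-k}+o(1),\quad e^{w_{3-k}}=o(1),\quad E=\la^2+o(1).
\]
So \eqref{norm} and \eqref{E} give $e^{w_k(s_i)}\to D_i^2/(2(1+a_k))$. By continuous dependence, $w_k(s_i+\cdot)$ converges in $C^2_{loc}(\R)$ to the solution
\[
W(t)=\ln\frac{D_i^2}{2(1+a_k)\cosh^2(D_it/2)}
\]
of $\ddot W=-(1+a_k)e^W$. This is the stated profile.

Finally, if first $\e\to0$ and then $R\to\iy$,
\[
\int_R^\iy re^uh\,dr=2K^{-1}\big(p|_{r=R}+\beta\big)\to2K^{-1}(v^0-v^m)=\sum_{i=1}^m\frac{4D_i}{1+a_{k_i}}\bfe_{k_i}.
\]
Since $h=\one+O(R^{-2})$ for $r\ge R$, the last claim in $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Extend the map $\beta(\cdot)$ to all $\xi\ne0$ with $\la(\xi)<\iy$ by setting $\beta(\xi)=\Gamma_k(\la(\xi))$ on the $\xi_k$-axis. The extension is continuous by Lemma \ref{cont}, Lemma \ref{billiard}$(ii)$ and \eqref{polar}. Since $\cN$ is bounded and $\la(0)=|n|$, part $(ii)$ follows by passing to a convergent subsequence of the initial data.

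Let $\la_*>|n|$. The function
\[
F(x,t)=\arctan\la\big(x(1-t),xt\big)-\arctan\la_*
\]
is continuous on $[0,\iy)\times[0,1]$. It is negative for $x=0$ and positive for large $x$. By the continuation principle, $\{\la=\la_*\}$ contains a connected set which meets both axes. On this set $\phi(\beta(\xi))$ takes every value between $\phi(\Gamma_1(\la_*))$ and $\phi(\Gamma_2(\la_*))$. The values strictly between them are taken off the axes, that is, in $\cN$.

The two angles in \eqref{polar} coincide only if $\psi_1-\psi_2+\theta$ or $2\pi-\theta-\psi_1-\psi_2$ belongs to $2\theta\mathbb Z$. We have $\la\,d\psi_k/d\la=\cot\psi_k$, and at $\la=|n|$ the $\psi_k$ are positive with sum $\theta$. So $|\psi_1-\psi_2|$ does not increase and is less than $\theta$, while $\psi_1+\psi_2$ is strictly increasing and bounded. This leaves finitely many $\la$.
\end{proof}

\section{Solutions with large decay rates via the degree theory}

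\subsection{The limit $\la\to\iy$}
Consider a sequence $\xi^j\in\cN$ with $\la\to\iy$. The parameters $(a_1,a_2,N)$ may vary in a compact set, and we assume that they converge. As functions of $\rho=r/(2\la)$, define
\[
X^j=e^u,\qquad \zeta^j=\frac u{2\la},\qquad P^j=\frac p\la,\qquad M^j=\frac1{2\la}\int_0^re^uY\,dr .
\]
Integrating \eqref{Yeq} and using $Y=2p-\one+rh$, we obtain
\begin{equation}\label{scaled}
\begin{gathered}
0<\frac Y{2\la}=\rho\one-KM^j+O(\la^{-1}),\\
P^j=K(\rho X^j-M^j)+\frac n\la,\qquad \rho\frac{d\zeta^j}{d\rho}=P^j-\frac\one\la .
\end{gathered}
\end{equation}

\begin{lemma}\label{limit}
Along a subsequence the following hold on $(0,\iy)$.
\begin{itemize}
\item[$(i)$] $M^j\to M$ everywhere. The limit is non-decreasing, $0\le M\le\rho\one$ and $KM\le\rho\one$. Almost everywhere, $X^j\to X$ and $P^j\to P:=K(\rho X-M)$.
\item[$(ii)$] $\zeta^j_k\to\zeta_k$ locally uniformly. Either $\zeta_k\equiv-\iy$, or $\zeta_k\le0$ is locally Lipschitz and $\rho\zeta_k'=P_k$. On $\{\zeta_k<0\}$, $X_k=0$ and $M_k$ is locally constant.
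\item[$(iii)$] Almost everywhere on $\{X_k>0\}$ we have
\[
\zeta_k=P_k=0,\qquad (KM)_k=\rho,\qquad (KX)_k=1 .
\]
Thus $X$ takes its values in $V=\{0,\frac{\bfe_1}{1+a_1},\frac{\bfe_2}{1+a_2},\one\}$. Also $X=0$ for $\rho\ge C_0$.
\item[$(iv)$] For almost every $\rho$,
\begin{equation}\label{energy}
|P|^2+\rho^2|KX|^2=\int_0^\rho2t|KX|^2dt,\qquad\text{and}\qquad\int_0^{C_0}2t|KX|^2dt=1 .
\end{equation}
\item[$(v)$] Up to a null set, $\{X=\one\}=(0,\rho_0)$ for some $\rho_0\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $K^{-1}$ to the first line of \eqref{scaled} gives $0\le M^j\le\rho\one+o(1)$, and Helly's theorem gives $M$. For the moment let $X$ be a weak$^*$ limit of $X^j$. Part $(ii)$ follows from \eqref{bound} and \eqref{scaled}, since $X_k^j$ is exponentially small in $\la$ on compact subsets of $\{\zeta_k<0\}$.

We have $\int_0^\rho X^j_k\frac{Y_k}{2\la}\,d\rho=\frac{M_k^j}{2\la}\to0$, and $\frac Y{2\la}\to\rho\one-KM\ge0$ in $L^1_{loc}$. Hence $X_k(\rho-(KM)_k)=0$ almost everywhere. Also $\zeta_k'=0$ almost everywhere on $\{\zeta_k=0\}$. These facts give $(iii)$; its last assertion uses $h_k\ge\frac12$ from \eqref{outer}.

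Next we show that $X^j$ converges strongly. By \eqref{inner} we have the usual energy identity
\[
\frac d{dr}\langle ru',h\rangle=-r\sum_{k=1}^2a_{3-k}e^{u_k}\big(h_k^2+(u_k')^2\big).
\]
Together with \eqref{bound} it gives $\int_0^\iy\rho X_k^j(1-(KX^j)_k)^2d\rho\le C/\la$. So $\operatorname{dist}(X^j,V)\to0$ in $L^1_{loc}$. The points of $V$ are the vertices of a convex quadrilateral. For each $v\in V$ there is therefore an affine function $f$ with $f(v)=0$ and
\[
|x-v|\le f(x)+C\operatorname{dist}(x,V)\quad\text{for all }x .
\]
Integrating this with $x=X^j$ over bounded parts of $\{X=v\}$, we get $X^j\to X$ in $L^1_{loc}$. This completes $(i)$.

By \eqref{E} and \eqref{poh},
\[
|P^j|^2+\rho^2\big(|\one|^2-|\one-KX^j|^2\big)=\frac{|n|^2}{\la^2}+\int_0^\rho2t|KX^j|^2dt ,
\]
and the right side tends to $1$ as $\rho\to\iy$. On $V$ we have $\langle\one-KX,KX\rangle=0$. Since $X_k^j\le\min\{1,C\rho^{-2}\}$, dominated convergence gives $(iv)$.

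The values of $|KX|^2$ on $V$ are $0$, $c_1$, $c_2$ and $a_1+a_2$, and the last is strictly the largest. So if \eqref{energy} holds at $\rho$ and $X(\rho)=\one$, then $X=\one$ almost everywhere on $(0,\rho)$. This is $(v)$.
\end{proof}

To single out the solutions with $\rho_0>0$, we use
\[
\ell_k(\xi)=\int_0^\iy e^{u_k}dr\quad(k=1,2),\qquad \ell_0(\xi)=\int_0^\iy\min\{e^{u_1},e^{u_2}\}\,dr .
\]
By \eqref{bound} and Lemma \ref{cont}, these are continuous on $\{\la<\iy\}$, jointly with the parameters. Along the above subsequence,
\[
\frac{(\ell_1,\ell_2)}{2\la}\to\bar\ell:=\int_0^\iy X\,d\rho,\qquad \frac{\ell_0}{2\la}\to\rho_0 .
\]

Let $\Pi$ be the segment joining the given parameters $(a_1,a_2,N_1,N_2)$ to $(1,1,0,0)$. Fix $C_0$ valid on $\Pi$, and fix $\rho_*$ with $\ln(\rho_*/C_0)\ge\max_\Pi(\kappa_1+\kappa_2)$. We write $b=1/|\bfe_1|$.

\begin{lemma}\label{profile}
There is $\eta\in(0,\frac12)$, depending only on $\Pi$ and $\rho_*$, with the following property. Put $q_k=(1+\eta)(1+1/a_{3-k})$. Suppose that a sequence as in Lemma \ref{limit}, with parameters in $\Pi$, satisfies
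\begin{equation}\label{class}
\ell_0\ge(1-\eta)\min\{\ell_1,\ell_2\},\qquad 1/q_2\le\ell_1/\ell_2\le q_1 .
\end{equation}
Then $\rho_0=\min\{\bar\ell_1,\bar\ell_2\}>0$ and $P^j(\rho_*)\to-K\bar\ell$. If in addition $(K\bar\ell)_2=0$, then
\[
K\bar\ell=(b,0),\qquad \zeta_1(\rho_*)\le\zeta_2(\rho_*)=-\kappa_1b .
\]
\end{lemma}

\begin{proof}
By \eqref{energy} we have $\bar\ell_1+\bar\ell_2\ge c$, and then \eqref{class} gives $\rho_0\ge c$. Here $c>0$ is independent of $\eta$ and of the sequence. On $(0,\rho_0)$ we have $\zeta=0$ and $M=\rho\one$. So $\rho_0\one\le M\le\rho\one$ for $\rho>\rho_0$.

{\it Step 1.} We determine the limit beyond $\rho_0$. Just to the right of $\rho_0$ we have $KM>0$. There $P_k=0$ where $X_k>0$, and $P_k<0$ where $X_k=0$. Thus both $\zeta_k$ are non-increasing. Since $X\ne\one$, one of them becomes negative immediately. By symmetry let it be $\zeta_2$, and let $(\rho_0,T)$ be the maximal interval on which $\zeta_2<0$.

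On this interval $X_2=0$ and $M_2=\rho_0$. Hence, by \eqref{norm},
\[
P_2+c_1P_1=-(1+c_1)\rho_0 .
\]
Also $(KM)_1$ is non-decreasing and $\rho_0\le(KM)_1\le\rho$. As before, $P_1=0$ where $X_1>0$, and $P_1=-(KM)_1<0$ elsewhere. So there is $\rho_1\in[\rho_0,C_0]$ such that $X_1=1/(1+a_1)$ on $(\rho_0,\rho_1)$ and $\zeta_1<0$ on $(\rho_1,T)$. We have
\begin{equation}\label{depth}
\zeta_2(\rho_1)=-(1+c_1)\rho_0\ln(\rho_1/\rho_0),
\end{equation}
and in particular $\rho_1<T$. On $(\rho_1,T)$ the function $(KM)_1$ is constant. The constant is at least $\rho_1$ by monotonicity, and at most $\rho_1$ because $KM\le\rho\one$. Therefore, on $(\rho_1,T)$,
\begin{equation}\label{flight}
\begin{gathered}
M=\Big(\rho_0+\frac{\rho_1-\rho_0}{1+a_1},\ \rho_0\Big)=\int_0^{\rho_1}X,\\
P=-KM=\big(-\rho_1,\ c_1\rho_1-(1+c_1)\rho_0\big).
\end{gathered}
\end{equation}

{\it Step 2.} We claim that $T>\rho_*$ if $\eta$ is small. Suppose that $T<\iy$. Then $P_2>0$ in \eqref{flight}, that is, $\rho_1/\rho_0>(1+c_1)/c_1=d/a_2$. On the other hand, \eqref{class} gives $M_1\le\bar\ell_1\le q_1\rho_0/(1-\eta)$, so
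\[
P_2=a_2M_1-(1+a_2)\rho_0\le4(1+a_2)\eta\rho_0 .
\]
By \eqref{depth},
\[
\ln\frac T{\rho_1}=\frac{-\zeta_2(\rho_1)}{P_2}\ge\frac{(1+c_1)\ln(d/a_2)}{4(1+a_2)\eta}.
\]
Since $\rho_1\ge c$, the claim follows.

{\it Step 3.} As $T>\rho_*>C_0$, we have $X=0$ beyond $\rho_1$. So $\bar\ell$ is the vector $M$ in \eqref{flight}. Since $\zeta(\rho_*)<0$, \eqref{scaled} gives $P^j(\rho_*)\to-K\bar\ell$.

If $(K\bar\ell)_2=0$, then $\bar\ell_1>\bar\ell_2$, so we are in the case treated above and not in its mirror image. Then $(1+c_1)\rho_0=c_1\rho_1$, and $\rho_1=b$ because $|P|=1$ beyond $C_0$. By \eqref{depth} and \eqref{flight},
\[
\zeta_2(\rho_*)=-c_1b\ln(d/a_2)=-\kappa_1b,\qquad \zeta_1(\rho_*)=-b\ln(\rho_*/\rho_1)\le-\kappa_1b .\qedhere
\]
\end{proof}

\subsection{A continuum of solutions}
Fix $\eta$ as in Lemma \ref{profile} and put
\[
\cO=\big\{\xi\in\cN:\ \ell_0>(1-\eta)\min\{\ell_1,\ell_2\}\big\}.
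\]

\begin{lemma}\label{continuum}
For every sufficiently large $\la_*$, the set
\[
Z=\{\xi\in\cO:\ \la(\xi)=\la_*,\ \ 1/q_2\le\ell_1/\ell_2\le q_1\}
\]
has a connected subset $\mathcal C$ on which $\ell_1/\ell_2$ takes every value in $[1/q_2,q_1]$.
\end{lemma}

\begin{proof}
{\it Step 1.} We let the parameters vary, and regard $\cO$ and $Z$ as subsets of $(0,\iy)^2\times\Pi$. Then $\cO$ is open, and we claim that $Z$ is compact. It is bounded by Lemma \ref{apriori}. A limit point has $\la=\la_*>|n|$, so $\xi\neq0$, and the bounds on $\ell_1/\ell_2$ force $\xi>0$. It also satisfies \eqref{class}. By Lemma \ref{profile}, $\ell_0/\min\{\ell_1,\ell_2\}\to1$ as $\la\to\iy$, uniformly under \eqref{class}. So the limit point lies in $\cO$ when $\la_*$ is large.

Consider on $\cO$ the maps
\[
F_t=\big(\la-\la_*,\ \ln(\ell_1/\ell_2)-t\big),\qquad -\ln q_2\le t\le\ln q_1 .
\]
By the claim, their degree depends neither on $t$ nor on the point of $\Pi$. By the continuation principle, it suffices to prove that $F_0$ has odd degree when $a_1=a_2=1$ and $N=0$.

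{\it Step 2.} In this case the system is invariant under the interchange of $u_1$ and $u_2$. In the coordinates $x=\xi_1+\xi_2$ and $y=\xi_1-\xi_2$, the first component of $F_0$ is even in $y$ and the second is odd. On the line $y=0$ we have $\ell_0=\ell_1=\ell_2$, so every point of this line with $\la=\la_*$ is a zero of $F_0$ in $\cO$. Along the line $\la$ passes continuously from $|n|$ to $\iy$. So the one-dimensional degree of $\la-\la_*$ on it is $1$.

Take a symmetric neighborhood $O\Subset\cO$ of the zeros of $F_0$. Approximate $F_0$ uniformly on $\overline O$ by a map $(G_1,yG_2)$, where $G_1,G_2$ are polynomials even in $y$. By Sard's theorem we may add small constants to $G_1,G_2$ so that $0$ is a regular value of $(G_1,G_2)$ and of $G_1(\cdot,0)$, and $G_1,G_2$ have no common zero with $y=0$. Then all zeros of $(G_1,yG_2)$ in $O$ are non-degenerate. Those with $y\ne0$ come in pairs. Those with $y=0$ are odd in number, by the previous paragraph. Hence the degree is odd.
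\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}$(i)$]
Let $\la_*$ be large, let $\mathcal C$ be as in Lemma \ref{continuum}, and let $s_*$ correspond to $r_*=2\la_*\rho_*$. Recall that $(K\bar\ell)_2=(1+a_2)\bar\ell_2-a_2\bar\ell_1$. By Lemma \ref{profile}, $p_2(s_*)$ is negative at the points of $\mathcal C$ with $\ell_1=\ell_2$ and positive at those with $\ell_1=q_1\ell_2$. So $p_2(s_*)=0$ at some $\xi'\in\mathcal C$.

Let $\la_*\to\iy$ and apply the last part of Lemma \ref{profile} to $\xi'$. We get $p(s_*)/\la_*\to(-b,0)$ and
\[
w_k(s_*)\le-2(\kappa_1b+o(1))\la_*,\qquad k=1,2 .
\]
By Lemma \ref{tail}$(i)$, $p_1\le-b\la_*/2$ on $[s_*,\iy)$. So $\delta\le e^{w_1(s_*)}$ in Lemma \ref{tail}$(ii)$, and that lemma gives
\[
\beta_2(\xi')\le e^{-(\kappa_1b+o(1))\la_*}.
\]

Now let $\beta^*$ satisfy the inequalities in $(i)$, with $|\beta^*|=\la_*$. Since $\beta_1^*\le b\la_*$, we have $\beta_2(\xi')<\beta_2^*$ once $\la_*\ge C_\e$. In the same way there is $\xi''\in\mathcal C$ with $\beta_1(\xi'')<\beta^*_1$. By \eqref{trig},
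\[
\phi(\beta(\xi'))<\phi(\beta^*)<\phi(\beta(\xi'')).
\]
As $\mathcal C$ is connected and $|\beta|=\la_*$ on it, $\beta^*\in\beta(\mathcal C)\subset\cR$.
\end{proof}

\section{Lower bounds for the decay rates}

In this section the parameters are fixed, and $\xi^j\in\cN$ is a sequence with
\begin{equation}\label{small}
\la\to\iy,\qquad\beta_2\to0 .
\end{equation}
Thus $\beta/\la\to(b,0)$. We pass to a subsequence as in Lemma \ref{limit}.

\begin{lemma}\label{lower}
Both $\zeta_1$ and $\zeta_2$ are finite. There is $\nu\in[0,\iy)$ such that $P=(-b,0)$ and $\zeta_2=-\nu$ for all large $\rho$. At each such $\rho$ we have $p_2\to0$. Moreover
\[
\beta_2\ge e^{-(\nu+o(1))\la}.
\]
\end{lemma}

\begin{proof}
If $\zeta_k\equiv-\iy$, then $-u_k(2\la)/\la\to\iy$, and Lemma \ref{billiard}$(iii)$ or its mirror image contradicts \eqref{small}.

For almost every $\rho>C_0$ we have $P=-KM$ and $|P|=1$. Since $M$ is monotone, $P$ has a limit $P^\iy$ at infinity, and $P^\iy\le0$ because $\zeta\le0$. By Lemma \ref{tail}$(i)$, for almost every $\rho>C_0$,
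\begin{equation}\label{unif}
\limsup_{j\to\iy}\sup_{[\rho,\iy)}|P^j-P(\rho)|\le C|P(\rho)-P^\iy| .
\end{equation}
Hence $P^\iy=-\lim\beta/\la=(-b,0)$. For large $\rho$ it follows that $\zeta_1<0$, so $M_1$ is constant and $P-P^\iy\in\R K\bfe_2$. Since $K\bfe_2$ is orthogonal to $P^\iy$ and $|P|=|P^\iy|$, we get $P=P^\iy$ there. So $\zeta_2$ is eventually a constant $-\nu$.

Let $s_*$ correspond to such a $\rho$. By \eqref{unif} and $\zeta_1(\rho)<0$, we have $\delta\to0$ in Lemma \ref{tail}$(ii)$. That lemma gives $p_2(s_*)\to0$ and $\beta_2\ge ce^{w_2(s_*)/2}=e^{-(\nu+o(1))\la}$.
\end{proof}

\begin{lemma}\label{sharp}
If $A\ge2B$ and $a_1\le1+a_2$, then $\nu\le\kappa_1b$.
\end{lemma}

\begin{proof}
The hypotheses say that $2c_1c_2\le1$ and $c_2\le1$. We may assume that $\nu>0$. Let $(T,\iy)$ be the maximal interval on which $\zeta_2<0$. There $X_2=0$ and $M_2$ is constant, so
\begin{equation}\label{tang}
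P_2+c_1P_1=-(1+c_1)M_2=-c_1b .
\end{equation}
Since $M_2\le\rho$, this gives $T\ge a_2b/d>0$. In particular $\zeta_2(T)=0$.

{\it Step 1.} We describe $\mu=(KM)_1$ on $(T,\iy)$. It is non-decreasing, $\mu\le\rho$, and $\mu=b$ for large $\rho$. We take it right-continuous. At almost every point, either $X_1=0$ and $P_1=-\mu$, or else $X_1>0$, $P_1=0$, $\mu=\rho$ and $|KX|^2=c_1$. In both cases \eqref{norm} and \eqref{tang} show that $|P|^2+\rho^2|KX|^2-c_1\mu^2$ equals one and the same constant.

By \eqref{energy}, $\rho^2-\mu^2$ is therefore locally Lipschitz, with derivative $2\rho$ on $\{X_1=0\}$ and $0$ on $\{X_1>0\}$. So it is non-decreasing, and it vanishes on $\{X_1>0\}$. Up to null sets there are two possibilities on $(T,\iy)$.
\begin{itemize}
\item[(a)] $\{X_1>0\}=(b',b)$ with $T\le b'<b$. Then $|\mu|=b'$ on $(T,b')$, and so $\mu=-b'$ there because $\mu\le\rho$.
\item[(b)] $X_1\equiv0$ and $|\mu|\equiv b$.
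\end{itemize}
If (a) holds with $b'=T$, then $P_2=-c_1b$ on $(T,b)$ and $P_2=0$ afterwards. Hence
\[
\nu=c_1b\ln(b/T)\le c_1b\ln(d/a_2)=\kappa_1b .
\]
It remains to exclude the other cases.

{\it Step 2.} We cannot have $\mu\equiv b$, since then $P_2\equiv0$ and $\nu=0$. So in the remaining cases $X=0$ and $\mu=-b'$ on an interval $(T,T')$, where $b'>T$ in case (a) and $b':=b$ in case (b). On this interval
\[
KM=-P=\big(-b',\,c_1(b+b')\big).
\]
The inequalities $M_1\ge0$ and $(KM)_2\le\rho$ now give
\[
b'\le c_1c_2(b+b')\le c_2T\le T .
\]
This excludes (a). In case (b) the first inequality reads $1\le2c_1c_2$. So $2c_1c_2=1$, and $M_1=0$ on $(0,T')$.

{\it Step 3.} To exclude this last case we compute $p$ up to $o(1)$. On $(0,T')$ we have $(KM)_1\le0$, so $X_1=0$ and $P_1+c_2P_2=0$. Moreover $P_2=0$ where $X_2>0$, and $P_2=-(1+a_2)M_2\le0$ elsewhere. Thus $\zeta_1$ is non-decreasing on $(0,T')$, and it is strictly increasing on $(T,T')$.

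Fix $\rho^-\in(T,T')$ and a large $\rho^+$, and let $p^\pm$ be the values of $p$ at $\rho^\pm$. Then $p_1^\pm/\la\to\mp b$ and $\zeta_1\le\zeta_1(\rho^-)<0$ on $(0,\rho^-]$. Using \eqref{back} near the origin, with $R/\la$ small and fixed, we see that $\int_0^{2\la\rho^-}re^{u_1}dr=O(e^{-c\la})$. Also $\zeta_2<0$ on $[\rho^-,\rho^+]$. Hence \eqref{ode} gives
\begin{align*}
p_1^-+c_2p_2^-&=n_1+c_2n_2+O(e^{-c\la}),\\
p_2^++c_1p_1^+&=p_2^-+c_1p_1^-+O(e^{-c\la}).
\end{align*}
Since $E$ increases and $\zeta(\rho^\pm)<0$, we have $|p^+|^2\ge|p^-|^2-o(1)$. By \eqref{norm} and the second relation, $-p_1^+\ge p_1^--o(1)$. Using $2c_1c_2=1$, we conclude that
\[
p_2^+\ge p_2^-+2c_1p_1^--o(1)=2c_1(p_1^-+c_2p_2^-)-o(1)=2c_1n_1+n_2-o(1).
\]
This contradicts $p_2^+\to0$, which was proved in Lemma \ref{lower}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th3}]
If $(ii)$ fails, then, up to interchanging the indices, there is a sequence satisfying \eqref{small} with $\la^{-1}\ln\beta_2\to-\iy$. This contradicts Lemma \ref{lower}.

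If $(iii)$ fails, then, again up to symmetry, there is a sequence with $\la\to\iy$ and $\beta_2<e^{-(1+\e)\kappa_1\beta_1}$. It satisfies \eqref{small}, so $\beta_1/\la\to b$. Lemmas \ref{lower} and \ref{sharp} give $\beta_2\ge e^{-(\kappa_1+o(1))\beta_1}$ along a subsequence, which is a contradiction.
\end{proof}

\end{document}
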